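\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{The parallel TASEP with arbitrary boundaries: fixed particle number, fluctuations and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary state of the open totally asymmetric exclusion process (TASEP) with parallel update is studied for all entry, exit and hopping probabilities $\alpha,\beta,p\in(0,1)$. The weight for $N$ particles is obtained as a sum of two explicit $2\times2$ determinants, and the joint weight of particle number and instantaneous current is computed as well. For $\alpha=\beta=p$, the case treated by Woelki (arXiv:1311.2388), his fourfold sums are replaced by products of two single sums. A decomposition of the lattice into blocks then gives the joint scaling limit of particle number and current in every phase and on every transition line. Finally a large deviation principle for the density and current profiles is proved in the whole phase diagram, with an explicit rate function.
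\end{abstract}

\maketitle

\section{Introduction}
The totally asymmetric simple exclusion process (TASEP) belongs to the small group of driven systems with an exactly known stationary state \cite{DEHP,Blythe}. Each of $L$ sites holds a particle ($\tau_i=1$) or a hole ($\tau_i=0$). Under parallel update all moves allowed by the present configuration are attempted independently and at once. A particle enters an empty first site with probability $\alpha$, hops to an empty right neighbour with probability $p$, and leaves the last site with probability $\beta$. This is the Nagel-Schreckenberg traffic model with maximal velocity one \cite{NaSch}. We take $0<\alpha,\beta,p<1$ and write $q=1-p$ and $t=\sqrt q$. The stationary state was found by Evans, Rajewsky and Speer \cite{ERS} and by de Gier and Nienhuis \cite{DeGier}. It has a low-density phase for $\alpha<\min(\beta,1-t)$, a high-density phase for $\beta<\min(\alpha,1-t)$ and a maximum-current phase for $\alpha,\beta>1-t$.

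In continuous time the statistics of the particle number are well understood. The weight for $N$ particles is a Narayana number at unit boundary rates \cite{DJLS} and is known for general rates \cite{Mallick,Mandelshtam}. Depken and Stinchcombe found the joint distribution of density and current \cite{DS}. Derrida, Enaud and Lebowitz described the density fluctuations by a Brownian motion and an excursion \cite{DEL}, and Derrida, Lebowitz and Speer computed the large deviations of the profile \cite{DLS}. These results have since been made rigorous, extended and sharpened \cite{BW,BWW,BZ,BNW,HY,SY}.

Less is known for parallel update. The papers \cite{ERS,DeGier} give the normalization, the current and the density profile, and \cite{ERS} also treats number fluctuations for $p=1$, $\alpha=\beta$. Combinatorial interpretations were given in \cite{BJJK,Duchi}. The stationary measures of geometric last passage percolation on a strip \cite{BCY} are related, but they describe passage times along a lattice path and not the configuration at a fixed time. The closest work is that of Woelki \cite{Woelki}. For $\alpha=\beta=p$ he expressed the weight for $N$ particles by fourfold sums that count coloured Motzkin paths. He named three questions for later work: general $\alpha$ and $\beta$, the joint current-density distribution, and the fluctuations of the particle number. We know of no later solution, and the present paper answers all three. By current we always mean the number $Q$ of jumps made in one time step.

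Section \ref{sec2} recalls the matrix product. Section \ref{sec3} derives the exact weights, the main formula being (\ref{det}), and ends with a block interpretation of the stationary state. Sections \ref{sec4} and \ref{sec5} treat the fluctuations and the large deviations. Three auxiliary proofs are given in the appendices.

\section{The parallel TASEP and its matrix product}\label{sec2}
As in \cite{DeGier} the boundaries are described by
\begin{equation}
a=\frac{p-\alpha}{t\alpha},\qquad b=\frac{p-\beta}{t\beta}.
\end{equation}
Both numbers exceed $-t$. The value $a=1$ corresponds to $\alpha=1-t$, and $ab\le1$ is equivalent to $(1-\alpha)(1-\beta)\le q$.

Let $d$ and $e$ be operators with $de=1$. Every word in $d$ and $e$ reduces to a unique $e^id^j$, and we define a linear form by $\langle e^id^j\rangle=a^ib^j$, with $0^0=1$. It plays the role of the usual matrix element $\langle W|\cdot|V\rangle$. Read a word as a walk $\gamma_0=0,\gamma_1,\dots,\gamma_m$, with $d$ an up-step, $e$ a down-step and $1$ a level step. Then its value is
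\begin{equation}\label{walk}
a^{\eta_0}b^{\eta_m},\qquad \eta_k=\gamma_k-\min\gamma .
\end{equation}
This weight is familiar from continuous time \cite{DEL,BZ}. The operators
\begin{equation}
D=q+td,\qquad E=q+te,\qquad K=D+E+p
\end{equation}
obey the algebra of \cite{ERS}:
\begin{equation}\label{alg}
DE=qK,\qquad \langle EX\rangle=(q+ta)\langle X\rangle,\qquad \langle XD\rangle=(q+tb)\langle X\rangle .
\end{equation}
Here $q+ta=p(1-\alpha)/\alpha$ and $q+tb=p(1-\beta)/\beta$. Put $f(\tau)=\langle\prod_i(\tau_iD+(1-\tau_i)E)\rangle$. Moving all letters $E$ to the left with (\ref{alg}) shows that $f(\tau)$ is a nonzero polynomial in $q+ta$ and $q+tb$, of degree at most $L$ and with nonnegative coefficients. The stationary weight is
\begin{equation}\label{F}
F(\tau)=\frac{f(\tau)}{(1-\alpha)^{1-\tau_1}\,q^{W(\tau)}\,(1-\beta)^{\tau_L}},
\end{equation}
where $W(\tau)$ counts the neighbouring pairs $10$. This is the solution of \cite{ERS}, written with a scalar prefactor as in \cite{WS}. Appendix \ref{appA} contains a short verification.

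The denominator of (\ref{F}) is the probability that nothing moves. Now mark the jumps that will be made in the next step. The stationary weight of a marked configuration is $f(\tau)$ times a factor $p/q$ for each bulk jump, $\alpha/(1-\alpha)$ for an entry and $\beta/(1-\beta)$ for an exit. By (\ref{alg}) this means the following. A resting particle contributes $D$, a resting hole contributes $E$, and a jumping pair $10$ contributes $pK$. A hole on site $1$ that is about to be filled contributes the scalar $p$, and so does a particle on site $L$ that is about to leave.

\section{Fixed numbers of particles and jumps}\label{sec3}
Let $Z_{M,N}(Q)$ be the total weight of the marked configurations with $N$ particles, $M=L-N$ holes and $Q$ jumps. Let $Z_{M,N}=\sum_QZ_{M,N}(Q)$ and $Z_L=\sum_NZ_{L-N,N}$. The probability of finding $N$ particles is $Z_{M,N}/Z_L$.

\subsection{The generating function}
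The rules at the end of Section \ref{sec2} give, as formal power series,
\begin{equation}\label{G}
\sum_{M,N,Q}Z_{M,N}(Q)\,x^Ny^M\zeta^Q=(1+p\zeta x)(1+p\zeta y)\,\mathcal M(x,y,p\zeta xy),
\end{equation}
where $\mathcal M(x,y,z)=\langle(1-xD-yE-zK)^{-1}\rangle$. We evaluate $\mathcal M$ by factorizing the operator, a device also used in \cite{DS,Woelki}. Define power series $\Delta,R,S$ by
\begin{equation}\label{Delta}
\Delta=1+q(R+S+RS)+pz\Delta,\qquad R=(x+z)\Delta,\qquad S=(y+z)\Delta .
\end{equation}
Comparing the coefficients of $1$, $d$ and $e$ shows that
\[
1-xD-yE-zK=\Delta^{-1}(1-tRd)(1-tSe).
\]
In the inverse every $e$ stands to the left of every $d$. Therefore
\begin{equation}\label{M}
\mathcal M(x,y,z)=\frac{\Delta}{(1-taS)(1-tbR)} .
\end{equation}

\subsection{The weight for $N$ particles}
Equation (\ref{Delta}) implies
\[
(1+qR)(1+S)=(1+py)\Delta,\qquad (1+qS)(1+R)=(1+px)\Delta .
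\]
Set $\zeta=1$, so that $z=pxy$. Then $R=x(1+py)\Delta$ and $S=y(1+px)\Delta$, and $\Delta$ can be eliminated:
\begin{equation}\label{RS}
R=x(1+qR)(1+S),\qquad S=y(1+qS)(1+R).
\end{equation}
From (\ref{G}) and (\ref{M}) we get
\begin{equation}\label{ZT}
Z_{M,N}=T_{M,N}+p\,T_{M,N-1},\qquad T_{M,N}=[x^Ny^M]\,\frac{1+qR}{1-tbR}\cdot\frac{1+S}{1-taS},
\end{equation}
with $T_{M,-1}=0$.

Good's inversion formula \cite{Good} states that if $R_1=x\varphi_1(R_1,R_2)$ and $R_2=y\varphi_2(R_1,R_2)$, then
\[
[x^Ny^M]\Psi(R_1,R_2)=[R_1^NR_2^M]\;\Psi\,\varphi_1^N\varphi_2^M\det\left(\delta_{ij}-R_j\partial_j\varphi_i/\varphi_i\right).
\]
For the system (\ref{RS}) the determinant equals
\[
\frac1{(1+qR)(1+qS)}-\frac{RS}{(1+R)(1+S)} .
\]
Each of its two terms is a function of $R$ times a function of $S$, and so are the other factors. The two variables can thus be extracted separately. Define
\begin{equation}
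h_c(k;n,m)=[u^k]\frac{(1+qu)^n(1+u)^m}{1-tcu}=\sum_{i+j\le k}\binom ni\binom mj q^i(tc)^{k-i-j},
\end{equation}
which vanishes for $k<0$.

\medskip\noindent\textbf{Result 1.} \emph{For all $\alpha,\beta,p$ and $L$ the weight for $N$ particles and $M$ holes is $Z_{M,N}=T_{M,N}+pT_{M,N-1}$, where}
\begin{equation}\label{det}
T_{M,N}=\det\begin{pmatrix}h_b(N;N,M)&h_b(N-1;N+1,M-1)\\[2pt] h_a(M-1;M,N)&h_a(M;M-1,N+1)\end{pmatrix}.
\end{equation}
\emph{For $\alpha=\beta=p$ this factorizes:}
\begin{equation}\label{prod}
T_{M,N}=\frac{g_{N+1,M+1}\;g_{M,N+1}}{M+1},\qquad g_{n,m}=\sum_{l=1}^{n}\binom ml\binom{n-1}{l-1}q^{n-l}\quad(n\ge1),\qquad g_{0,m}=1 .
\end{equation}

To prove (\ref{prod}), let $g(u)=1+u/(1-qu)$, so that $g_{n,m}=[u^n]g(u)^m$. The series $U=R/(1+qR)$ and $V=S/(1+qS)$ satisfy $g(U)=1+R$ and $g(V)=1+S$. Hence (\ref{RS}) becomes $U=xg(V)$, $V=yg(U)$. For $a=b=0$ the function in (\ref{ZT}) is $R/x=(V-y)/(xy)$. Lagrange inversion of $V=yg(xg(V))$ in $y$ gives $[x^ny^m]V=g_{n,m}\,g_{m-1,n}/m$. Taking $n=N+1$ and $m=M+1$ yields (\ref{prod}).

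For $p\to0$ one has $g_{n,m}\to\binom{n+m-1}{n}$, and (\ref{prod}) becomes the Narayana number $\frac1{L+1}\binom{L+1}{N}\binom{L+1}{N+1}$. As a check of the general formula, (\ref{det}) gives $Z_{1,1}=2+q+2t(a+b)+qab$. This is the sum of $F(01)=(1+ta)(1+tb)$ and $F(10)=1+q+t(a+b)$.

\subsection{The joint weight of particle number and current}
Write $\mu_{i,j,k}=[x^iy^jz^k]\mathcal M$ and $n=i+j+k$. Equation (\ref{Delta}) reads $\Delta=P(x\Delta,y\Delta,z\Delta)$ with
\[
P(x,y,z)=q(1+x+z)(1+y+z)+p(1+z).
\]
Scale $x,y,z$ by a common variable and apply Lagrange inversion in that variable. Since $P-(x\partial_x+y\partial_y+z\partial_z)P=1-q(x+z)(y+z)$, we obtain
\[
\mu_{i,j,k}=[x^iy^jz^k]\;\frac{\bigl(1-q(x+z)(y+z)\bigr)P^n}{\bigl(1-ta(y+z)\bigr)\bigl(1-tb(x+z)\bigr)} .
\]
For $a=b=0$ the basic form of Lagrange's formula gives $\mu_{i,j,k}=[x^iy^jz^k]P^{n+1}/(n+1)$. It remains to expand the power of $P$ binomially and to use (\ref{G}).

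\medskip\noindent\textbf{Result 2.} \emph{For all $\alpha,\beta,p$ and $L$,}
\begin{equation}
Z_{M,N}(Q)=p^Q\sum_{\epsilon,\epsilon'\in\{0,1\}}\mu_{N-Q+\epsilon,\;M-Q+\epsilon',\;Q-\epsilon-\epsilon'} ,
\end{equation}
\emph{where terms with a negative index vanish and}
\begin{equation}
\mu_{i,j,k}=\sum_{l,r,s}\binom nl q^lp^{n-l}\binom ri\binom sj\binom{n-l}{n-r-s}\Bigl[h_b(r;0,l)h_a(s;0,l)-q\,h_b(r-1;0,l)h_a(s-1;0,l)\Bigr].
\end{equation}
\emph{For $\alpha=\beta=p$ a single sum of nonnegative terms suffices:}
\begin{equation}
\mu_{i,j,k}=\frac1{n+1}\sum_{l=0}^{n+1}\binom{n+1}{l}q^lp^{n+1-l}\binom li\binom lj\binom{l+k+1}{k}.
\end{equation}

\subsection{Block interpretation}\label{blocks}
In every jumping pair choose one of the three terms of $pK=pD+pE+p^2$. Call the pair blank if $p^2$ is chosen. Every resting site and every non-blank pair now carries a letter $D$ or $E$. These letters form a word $\sigma$ of some length $m$, which we call the skeleton.

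If an entry is marked, set site $1$ aside. Cut the remaining lattice after each site or pair that carries a letter. A block between two cuts consists of blank pairs followed by one letter-carrying site or pair. It is therefore determined by its letter and its length $\ell$:
\begin{itemize}
\item if $\ell$ is even, it consists of $\ell/2$ jumping pairs;
\item if $\ell$ is odd, it consists of $(\ell-1)/2$ jumping pairs and one resting site, whose occupation is given by the letter.
\end{itemize}
In both cases its scalar weight is $p^{\ell-1}$. The piece after the last cut may have any length $r\ge0$. It consists of blank pairs, followed by a leaving particle if $r$ is odd, and has weight $p^r$.

The stationary state can thus be generated as follows. Choose $\epsilon\in\{0,1\}$ to indicate an entry, choose $m$ of the remaining $L-\epsilon$ sites as ends of blocks, and choose a skeleton $\sigma$. The weight of these choices is
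\begin{equation}\label{rep}
p^{L-m}f(\sigma),
\end{equation}
and it does not depend on the positions of the cuts. In particular
\begin{equation}\label{ZL}
Z_L=\sum_m\left[\binom Lm+\binom{L-1}m\right]p^{L-m}z_m=\langle K^L\rangle+p\langle K^{L-1}\rangle,\qquad z_m=\langle(D+E)^m\rangle,
\end{equation}
which is the known normalization \cite{ERS}.

\section{Fluctuations of particle number and current}\label{sec4}
Put
\begin{equation}\label{lam}
\kappa=\max(1,a,b),\qquad \lambda=\frac1{(1+t\kappa)(1+t/\kappa)},\qquad J=\frac{p\lambda}{1+p\lambda},\qquad \rho_-=\frac{1-J}{1+t\kappa}.
\end{equation}
Let $\rho=\rho_-$ in the low-density phase, $\rho=1-\rho_-$ in the high-density phase, and $\rho=1/2$ if $\kappa=1$. These are the current and bulk density of \cite{ERS,DeGier}. For $\kappa=1$ one has $J=(1-t)/2$.

Let $N_L(u)$ and $Q_L(u)$ count the particles and the jumps among the first $uL$ sites, with linear interpolation. Define
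\[
n_L(u)=\frac{N_L(u)-\rho uL}{\sqrt L},\qquad j_L(u)=\frac{Q_L(u)-JuL}{\sqrt L},\qquad 0\le u\le1 .
\]
Below, $B_1$ and $B_2$ are independent standard Brownian motions, and convergence is in law in $C[0,1]^2$.

\medskip\noindent\textbf{Result 3.}

\emph{(i) If $a>\max(1,b)$ or $b>\max(1,a)$, then $(n_L,j_L)$ converges to a planar Brownian motion with covariance matrix}
\begin{equation}\label{cov}
\begin{pmatrix}\rho(1-\rho)(1-2J)&(1-2\rho)J(1-J)\\ (1-2\rho)J(1-J)&J(1-J)(1-2J)\end{pmatrix}.
\end{equation}

\emph{(ii) If $a,b\le1$, then}
\begin{equation}\label{MC}
(n_L,j_L)\to\left(\sqrt{t/8}\;(B_1+\Gamma),\ \tfrac12\sqrt{pt}\;B_2\right),
\end{equation}
\emph{with $\Gamma$ independent of $(B_1,B_2)$. For $a,b<1$ the process $\Gamma$ is a Brownian excursion. For $a<1=b$ it is a Brownian meander $\mathfrak m$, and for $b<1=a$ it is $\mathfrak m(1-u)-\mathfrak m(1)$. For $a=b=1$ it is a Brownian motion.}

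\emph{More generally, let $a=e^{-c_1/\sqrt{\nu L}}$ and $b=e^{-c_2/\sqrt{\nu L}}$ with $\nu=2t/(1+t)^2$ and fixed real $c_1,c_2$, and centre with the values for $\kappa=1$. Then (\ref{MC}) holds, and the law of $\Gamma$ is Wiener measure reweighted by $\exp[(c_1+c_2)\min\Gamma-c_2\Gamma(1)]$.}

\emph{(iii) If $a=b>1$, then}
\[
\left(N_L(u)/L,\ j_L(u)\right)\to\left(\rho_-\min(u,U)+(1-\rho_-)(u-U)^+,\ \sqrt{J(1-J)(1-2J)}\;B_2(u)\right),
\]
\emph{where $U$ is uniform on $[0,1]$ and independent of $B_2$.}

\medskip
The processes $\Gamma$ are those known from continuous time \cite{DEL,BW,BWW}. What has to be shown is that they survive the factor $q^{-W(\tau)}$ in (\ref{F}), which varies exponentially in $L$, and with which amplitudes. The block interpretation does this.

\subsection{The skeleton}
Write $\sigma_i=+1$ for $D$ and $\sigma_i=-1$ for $E$. Given $m$, the skeleton has law $f(\sigma)/z_m$. Put
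\[
\theta=\lambda^{-1}-p=2q+t(\kappa+1/\kappa),\qquad r_m=z_m/\theta^m,\qquad v=\frac{2\rho-1}{1-2J}.
\]
In case (iii) we use $\rho=\rho_-$ in the definition of $v$. Appendix \ref{appB} proves that
\begin{equation}\label{rm}
r_m\sim Cm^\delta,\qquad C>0,\quad \delta\in\{-\tfrac32,-\tfrac12,0,1\},
\end{equation}
and that in the three cases, respectively,
\begin{equation}\label{skel}
\frac1{\sqrt m}\sum_{i\le um}(\sigma_i-v)\to\sqrt{1-v^2}\,B,\qquad
\frac1{\sqrt m}\sum_{i\le um}\sigma_i\to\frac{\Gamma+\sqrt t\,B}{\sqrt{1+t}},\qquad
\frac1m\sum_{i\le um}\sigma_i\to v\bigl[\min(u,U)-(u-U)^+\bigr].
\end{equation}
Here $B$ is a Brownian motion independent of $\Gamma$. When $a$ and $b$ depend on $L$ as in (ii), the second limit holds for $m/L\to2t/(1+t)$. In place of (\ref{rm}), $r_m$ then tends to a positive constant in this limit and is bounded for $m\le L$.

\subsection{From the skeleton to the TASEP}
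Let $\omega=p\lambda$, so that $\lambda\theta=1-\omega$. Summing (\ref{rep}) over $\sigma$ gives $\lambda^{-L}\omega^{L-m}(1-\omega)^mr_m$. The cuts are therefore placed independently with probability $1-\omega$, up to the extra weight $r_m$.

Under independent placement $m/L$ concentrates at $1-\omega$ with exponential tails. By (\ref{rm}), $r_m$ divided by its mean tends to $1$ in $L^1$. This has two consequences. The first is
\begin{equation}\label{free}
L^{-1}\ln Z_L\to-\ln\lambda .
\end{equation}
The second is that, up to a vanishing error in total variation, the block lengths are independent with ${\rm Prob}(\ell)=(1-\omega)\omega^{\ell-1}$, stopped at the end of the lattice.

Let $\xi=1$ for odd $\ell$ and $\xi=0$ for even $\ell$. The geometric law has
\begin{equation}\label{mom}
\mathbb E\xi=1-J,\qquad \mathbb E\ell=\frac{1-J}{1-2J},\qquad {\rm Var}\,\xi=-{\rm Cov}(\xi,\ell)=J(1-J),\qquad {\rm Var}\,\ell=\frac{J(1-J)}{(1-2J)^2}.
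\end{equation}
Block $i$ contains $(\ell_i+\xi_i\sigma_i)/2$ particles and $(\ell_i-\xi_i)/2$ jumps. Suppose that the first $k$ blocks contain $\Lambda$ sites, $N$ particles and $Q$ jumps. With tildes denoting centred variables,
\begin{align}
2(N-\rho\Lambda)&=(1-J)\sum_{i\le k}(\sigma_i-v)+\sum_{i\le k}\bigl[\sigma_i\tilde\xi_i-(2\rho-1)\tilde\ell_i\bigr],\label{linN}\\
2(Q-J\Lambda)&=\sum_{i\le k}\bigl[(1-2J)\tilde\ell_i-\tilde\xi_i\bigr].\label{linQ}
\end{align}

The skeleton and the block lengths are coupled only through $m$. Given $m$, they are independent and the lengths are exchangeable. Reorder the lengths so that those with $\sigma_i=+1$ come first and those with $\sigma_i=-1$ follow, each group in its original order. By exchangeability this does not change their joint law with $\sigma$. The partial sums of the reordered vectors $(\tilde\xi_i,\tilde\ell_i)$ therefore converge to a planar Brownian motion, by Donsker's theorem. The limits (\ref{skel}) hold conditionally on $m$ and do not depend on it, so this Brownian motion is independent of them.

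In cases (i) and (ii) the first $k$ letters include $(1\pm v)k/2+o(m)$ letters of sign $\pm$, uniformly in $k$. Consider the sum of $(\tilde\xi_i,\tilde\ell_i)$ over the $i\le k$ with $\sigma_i=+1$, and the sum over those with $\sigma_i=-1$. They are increments of the reordered sums over disjoint ranges. Hence they converge to two independent Brownian motions, whose covariances are $(1\pm v)/2$ times those in (\ref{mom}).

This determines the limits of (\ref{linN}) and (\ref{linQ}). We can pass from blocks to sites because the first $uL$ sites contain $uL/\mathbb E\ell+o(L)$ blocks, uniformly in $u$, and the longest block has length $O(\ln L)$ with probability tending to one.

Put $c=J(1-J)$. By (\ref{mom}) the covariances per block are as follows. The last sum in (\ref{linN}) has variance $c[1+v^2+2(1-2J)v^2]$. The sum in (\ref{linQ}) has variance $4c(1-J)$. Their covariance is $-4vc(1-J)$. In case (i) the skeleton adds $(1-J)^2(1-v^2)$ to the first variance. Dividing by $4\,\mathbb E\ell$ gives (\ref{cov}).

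In case (ii) we have $v=0$ and $1/\mathbb E\ell=2t/(1+t)$. The skeleton contributes $\sqrt{t/8}\,(\Gamma+\sqrt tB)$ to $n_L$. The last sum in (\ref{linN}) contributes an independent Brownian motion of variance $t(1-t)/8$. Together they give (\ref{MC}).

In case (iii) the reordering shows that the last sum in (\ref{linN}) is $o(L)$, so the profile follows from (\ref{skel}). The sum (\ref{linQ}) does not involve $\sigma$ and has the same variance as before. This completes the proof of Result 3.

As a check, the mean of the excursion term in (\ref{MC}) adds $\sqrt{tLu(1-u)/\pi}$ to $N_L(u)$. Its second derivative with respect to $uL$ is $-q^{1/4}[Lu(1-u)]^{-3/2}/(4\sqrt\pi)$. This is the slope of the density profile found in \cite{DeGier}.

\section{Large deviations of density and current}\label{sec5}
In this section $\rho$ and $j$ are variables with $0\le j\le\min(\rho,1-\rho)$. Define
\begin{align}
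H(\rho,j)&=(1-j)\ln(1-j)-(\rho-j)\ln(\rho-j)-(1-\rho-j)\ln(1-\rho-j)-j\ln(qj/p),\\
\phi_w(\rho)&=\rho\ln(q+tw)+(1-\rho)\ln(q+t/w),\qquad w>0 .
\end{align}
For a profile $\rho(u)$ let $\hat\rho(u)$ be the derivative of the greatest convex minorant of $\int_0^u\rho$. With $a^+=\max(a,0)$, $b^+=\max(b,0)$ and $1/0=\infty$, put
\begin{align}
\Phi[\rho]&=\int_0^1\psi(\hat\rho(u))\,du,\qquad \psi(\rho)=\inf_{b^+\le w\le1/a^+}\phi_w(\rho), &&\text{if }ab\le1,\label{fan}\\
\Phi[\rho]&=\max_{0\le y\le1}\left[\int_0^y\phi_{1/a}(\rho(u))\,du+\int_y^1\phi_b(\rho(u))\,du\right], &&\text{if }ab>1.\label{shock}
\end{align}
These two constructions follow the pattern found in continuous time in \cite{DLS}.

\medskip\noindent\textbf{Result 4.} \emph{For all $\alpha,\beta,p$ the pair $(N_L/L,Q_L/L)$ satisfies a large deviation principle in $C[0,1]^2$ with speed $L$. If the two functions are the integrals from $0$ of profiles $\rho(u)$ and $j(u)$ with $0\le j\le\min(\rho,1-\rho)$, the rate is}
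\begin{equation}\label{rate}
\mathcal I[\rho,j]=\ln\frac{p(1-J)}J-\int_0^1H(\rho(u),j(u))\,du-\Phi[\rho].
\end{equation}
\emph{Otherwise it is infinite. For $ab\le1$ the totals $(N/L,Q/L)$ have the rate function}
\begin{equation}\label{total}
I(\rho,j)=\ln\frac{p(1-J)}J-H(\rho,j)-\psi(\rho).
\end{equation}
\emph{For $ab>1$ their rate function is the convex envelope of (\ref{total}) with $\psi$ replaced by $\max(\phi_{1/a},\phi_b)$.}

\medskip
For the proof, recall that a marked configuration has weight $(p/q)^Qf(\tau)$, up to bounded boundary factors. Consider first the factor $(p/q)^Q$ alone. A stretch of $\ell$ sites with $\rho\ell$ particles and $j\ell$ jumps is an arrangement of $(\rho-j)\ell$ resting particles, $(1-\rho-j)\ell$ resting holes and $j\ell$ pairs. The multinomial coefficient times $(p/q)^{j\ell}$ equals $e^{\ell H+O(\ln\ell)}$, and $H$ is concave. Divide the lattice into finitely many stretches and refine the division, as in Mogulskii's theorem \cite{DZ}. This shows that the weights $(p/q)^Q$ satisfy a large deviation principle with rate $-\int H$. Pairs that straddle a division point are bounded in number and do not affect the exponent. The same holds under the restriction $\tau_1=1$, $\tau_L=0$.

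Next regard $\tau$ as a step profile. Appendix \ref{appC} proves that, uniformly in $\tau$,
\begin{equation}\label{fest}
\ln f(\tau)\le L\Phi[\tau]+o(L),\qquad\text{and}\qquad \ln f(\tau)\ge L\Phi[\tau]-o(L)\quad\text{if }\tau_1=1,\ \tau_L=0 .
\end{equation}
The functional $\Phi$ is bounded and continuous under uniform convergence of $\int_0^u\rho$. This is clear for (\ref{shock}). For (\ref{fan}), the convex minorants converge uniformly, so their slopes converge almost everywhere. Moreover $\psi$ is continuous on $[0,1]$, being finite, concave and upper semicontinuous. Varadhan's lemma \cite{DZ} and (\ref{free}) now give (\ref{rate}), since $\lambda^{-1}=p(1-J)/J$.

The statements on the totals follow by contraction. For $ab\le1$ both $H$ and $\psi$ are concave and $\int\hat\rho=\int\rho$, so constant profiles are optimal. For $ab>1$ the optimal profiles are constant on each side of $y$, and minimizing over $y$ and the constants produces the convex envelope. This completes the proof.

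Maximizing $H$ over $j$ gives $j=\frac12\bigl[1-\sqrt{1-4p\rho(1-\rho)}\bigr]$, the fundamental diagram of the model. Inserting this value in (\ref{rate}) gives the rate for the density profile alone. For $p\to0$ at fixed $a,b$ it reduces to the functional of \cite{DLS}.

\section{Conclusion}
We have obtained the stationary distribution of the particle number in the open parallel TASEP for arbitrary boundary probabilities and every system size, alone and jointly with the current. The finite-size formula rests on the fact that the generating function is rational in the variables (\ref{RS}). The scaling limits rest on (\ref{rep}), which confines the effect of the parallel update to nearly independent block lengths.

For a traffic bottleneck in the maximum-current phase, the number of cars is asymptotically Gaussian with variance $L\sqrt{1-p}/8$, although the integrated profile is not a Gaussian process. The number of moving cars is asymptotically Gaussian with variance $LJ(1-J)(1-2J)$ throughout the phase diagram, including the coexistence line. All results concern one time step in the stationary state. The current integrated over long times is not treated here.

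\appendix
\section{Stationarity of the weights}\label{appA}
The chain is irreducible, so it suffices to check that (\ref{F}) is invariant. We sum the weights of all marked configurations that lead to a given $\tau$. Each pair $01$ of $\tau$ may or may not have been produced by a jump. The same is true of a particle on site $1$ and of a hole on site $L$. These choices concern disjoint sites and can be made independently.

In the word for $\tau$, each $ED$ is thus replaced by
\[
ED+\frac pqDE=(E+p)(D+p).
\]
An initial $D$ is replaced by $D+\frac{\alpha}{1-\alpha}E$, which acts as $D+p$ by (\ref{alg}). Likewise a final $E$ is replaced by $E+p$. Altogether the first letter of every run of $D$'s and the last letter of every run of $E$'s is increased by $p$.

Since $(D+p)(E+p)=DE/q$, two consecutive runs $D^nE^m$ become
\[
D^{n-1}(D+p)(E+p)E^{m-1}=D^nE^m/q .
\]
An initial run of holes gains the factor $(1+ta)/(q+ta)=1/(1-\alpha)$. A final run of particles gains $1/(1-\beta)$. The sum is therefore $F(\tau)$.

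\section{Limit laws for the skeleton}\label{appB}
Expand each letter as $D=q+td$ or $E=q+te$. For $w>0$ let $\mathbb P_w$ be the law of independent steps of the four types ($D$, level), ($D$, up), ($E$, level), ($E$, down), with probabilities proportional to $q$, $tw$, $q$, $t/w$. Their sum is $\theta_w=2q+t(w+1/w)$. Since $\gamma_m=\eta_m-\eta_0$, equation (\ref{walk}) gives, for any function $\Psi$,
\begin{equation}\label{tilt}
\sum_\sigma f(\sigma)\Psi(\sigma)=\theta_w^m\,\mathbb E_w\bigl[(aw)^{\eta_0}(b/w)^{\eta_m}\Psi(\sigma)\bigr].
\end{equation}
We apply this with $\Psi=1$ and with bounded uniformly continuous functions of the rescaled partial sums. The weight on the right may be negative, but only absolute convergence is used.

\emph{The case $a>\max(1,b)$.} Take $w=1/a$. Then $\theta_w=\theta$, the letters have mean $t(1/a-a)/\theta=v$, and the weight is $(ab)^{\eta_m}$. The variable $\eta_m$ is the maximum of the partial sums of the steps, read backwards from the end. The walk has negative drift and $a^{2\gamma_k}$ is a martingale. Hence $\mathbb P_w(\eta_m\ge n)\le a^{-2n}$, with equality in the limit $m\to\infty$. As $|ab|<a^2$, the weights are uniformly integrable and
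\[
r_m\to\frac{1-a^{-2}}{1-b/a}>0 .
\]
With probability tending to one, $\eta_m$ is determined by the last $m^{1/4}$ steps. These are invisible on the scale $\sqrt m$, so Donsker's theorem gives the first limit in (\ref{skel}). The case $b>\max(1,a)$ is symmetric.

\emph{The case $a=b>1$.} Split the walk at the first time $k$ at which it is minimal. Use $w=1/a$ before $k$ and $w=a$ after $k$. This absorbs the weight completely, and $r_m=\sum_k\pi_k\pi'_{m-k}$. Here $\pi_k$ is the $\mathbb P_{1/a}$-probability of a strict record low at time $k$, and $\pi'_n$ is the $\mathbb P_a$-probability of staying nonnegative for $n$ steps. Because of the drifts, both sequences decrease to positive limits. Thus $r_m\sim Cm$ and $k/m$ becomes uniform. The law of large numbers holds on both sides of $k$, since the conditioning events have probabilities bounded below. This gives the third limit in (\ref{skel}).

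In the remaining cases we take $w=1$. A step is then level with probability $t/(1+t)$. Given $\gamma$, the letters on the level steps are independent fair signs. We will condition only on events of polynomially small probability, so the fraction of level steps still obeys the law of large numbers. The level steps therefore contribute the term $\sqrt{t/(1+t)}\,B$ in (\ref{skel}). It remains to show that $\gamma/\sqrt{m/(1+t)}$ converges to $\Gamma$.

We use the following invariance principles \cite{Bolt,CC,DW}. Take a centred aperiodic walk on $\mathbb Z$ with bounded steps and a fixed starting point $i\ge0$. Conditioned to stay nonnegative for $m$ steps, it converges after diffusive rescaling to the Brownian meander. Conditioned in addition to end at a fixed $j\ge0$, it converges to the Brownian excursion.

\emph{The case $a,b<1$.} Here $|a|,|b|<1$, and summing a geometric series shows that
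\[
a^{\eta_0}b^{\eta_m}=(1-ab)\sum_{i,j\ge0}a^ib^j\,\mathbf 1\{\min\gamma\ge-i,\ \gamma_m=j-i\}.
\]
By the reflection principle the event in braces has probability
\[
\frac2\pi\int_0^\pi\sin((i+1)\vartheta)\sin((j+1)\vartheta)\left(\frac{t+\cos\vartheta}{1+t}\right)^md\vartheta .
\]
This is asymptotic to $C(i+1)(j+1)m^{-3/2}$, and bounded by the same expression with a larger constant. Dominated convergence gives
\[
r_m\sim C\,\frac{1-ab}{(1-a)^2(1-b)^2}\,m^{-3/2}.
\]
Each event leads to the excursion, and hence so does the sum.

\emph{The case $a<1=b$.} Now $a^{\eta_0}=(1-a)\sum_{i\ge0}a^i\,\mathbf 1\{\min\gamma\ge-i\}$. By reflection the event has probability $\mathbb P_1(-i-1\le\gamma_m\le i)$. This is asymptotic to $C(i+1)m^{-1/2}$, again with a uniform bound of the same form. So $r_m\sim C(1-a)^{-1}m^{-1/2}$ and the limit is the meander. The case $b<1=a$ follows by replacing $\gamma_k$ with $\gamma_{m-k}-\gamma_m$.

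\emph{The triple point and its neighbourhood.} The weight is $\exp[-(c_1\eta_0+c_2\eta_m)/\sqrt{\nu L}]$. It is a continuous function of the rescaled walk. It is at most $\exp(C\max|\gamma|/\sqrt L)$, whose second moment is bounded for $m\le L$. For $m/L\to2t/(1+t)$ we have $m/(1+t)\sim\nu L$, and Donsker's theorem gives the stated law of $\Gamma$ and the convergence of $r_m$. The choice $c_1=c_2=0$ is the case $a=b=1$.

\section{Exponential order of the matrix element}\label{appC}
We prove (\ref{fest}). The word $\tau$ is now fixed and only the walk $\gamma$ is summed.

\emph{The case $ab>1$.} Then $a,b>0$ and $a^{\eta_0}b^{\eta_L}=\max_k a^{-\gamma_k}b^{\gamma_L-\gamma_k}$. For fixed $k$ the sum over $\gamma$ factorizes into
\[
\exp\Bigl[\sum_{i\le k}\phi_{1/a}(\tau_i)+\sum_{i>k}\phi_b(\tau_i)\Bigr].
\]
Hence $e^{L\Phi[\tau]}\le f(\tau)\le(L+1)e^{L\Phi[\tau]}$.

\emph{The case $a,b>0$, $ab\le1$.} Divide the lattice into the maximal intervals on which the convex minorant of $k\mapsto\sum_{i\le k}\tau_i$ is linear. Its slope $\hat\rho_k$ at site $k$ is the mean of $\tau$ on the interval containing $k$. Let $w_k$ minimize $\phi_w(\hat\rho_k)$ over $b\le w\le1/a$, and set $w_0=1/a$ and $w_{L+1}=b$. The function
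\[
\delta_w(\rho)=w\,\partial_w\phi_w(\rho)=\rho\,\frac w{t+w}-\frac{1-\rho}{1+tw}
\]
increases in both $w$ and $\rho$. Since $\hat\rho_k$ is nondecreasing, $w_k$ is nonincreasing. Also $\sum_k\phi_{w_k}(\tau_k)=L\Phi[\tau]$.

Let the steps of $\gamma$ be independent, with step $k$ drawn from $\mathbb P_{w_k}$ conditioned on the letter $\tau_k$. Its mean is $\delta_{w_k}(\tau_k)$. Summation by parts gives
\begin{equation}\label{parts}
f(\tau)=e^{L\Phi[\tau]}\;\mathbb E\prod_{k=0}^L(w_{k+1}/w_k)^{\eta_k}.
\end{equation}
Every factor is at most one, which proves the upper bound.

On each interval the partial sums of $\tau$ lie above their chord, and therefore so does $\mathbb E\gamma_k$. The chord of $\mathbb E\gamma$ has slope $\delta_w(\hat\rho)$. By minimality this slope can be negative only if $w=1/a$, and positive only if $w=b$. Suppose $w_{k+1}<w_k$. Then $k$ is an end point of an interval, all chords to its left have slope $\le0$, and all chords to its right have slope $\ge0$. So $\mathbb E\gamma$ attains its minimum at $k$.

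Each step has variance at most $1/4$. By Kolmogorov's inequality, $\max_k|\gamma_k-\mathbb E\gamma_k|\le\sqrt L$ with probability at least $3/4$. On this event $\eta_k\le2\sqrt L$ whenever $w_{k+1}<w_k$. The ratios in (\ref{parts}) multiply to $ab$, so
\begin{equation}\label{two}
\tfrac34\,(ab)^{2\sqrt L}\le f(\tau)\,e^{-L\Phi[\tau]}\le1 .
\end{equation}

\emph{The case $a\le0$ or $b\le0$.} Write $f_{a,b}$ to show the parameters, and let $a_L=\max(a,1/L)$ and $b_L=\max(b,1/L)$. For large $L$ we have $a_Lb_L\le1$. The polynomial form of $f$ noted in Section \ref{sec2} gives
\[
f_{a,b}\le f_{a^+,b^+}\le f_{a_L,b_L}\le e^{1/t}f_{a^+,b^+}.
\]
We apply (\ref{two}) to $(a_L,b_L)$, with an error $O(\sqrt L\ln L)$ in the exponent. The corresponding functions $\psi$ decrease to that of (\ref{fan}), uniformly by Dini's theorem. This proves the upper bound for $f_{a,b}$ and the lower bound for $f_{a^+,b^+}$.

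It remains to compare these two when $\tau_1=1$ and $\tau_L=0$. Reordering all letters after the first writes $f(\tau)$ as a combination of terms $\langle DE^iD^j\rangle$ with $i<L$. The coefficients are nonnegative and independent of $a$ and $b$. By induction, $DE^i=q^iD+\sum_{l=1}^iq^l(E+p)E^{i-l}$, so
\[
\langle DE^iD^j\rangle=(q+tb)^j\Bigl[q^i(q+tb)+(1+ta)\sum_{l=1}^iq^l(q+ta)^{i-l}\Bigr].
\]
For $a=0$ the second term in the bracket is $iq^i$. For $a<0$ and $i\ge1$ it is at least $pq^i$, as one sees from the term $l=i$. Thus $f_{a,b}\ge(p/L)f_{a^+,b}$. The same argument at the right end gives $f_{a,b}\ge(p/L)^2f_{a^+,b^+}$, which completes the proof of (\ref{fest}).

\end{document}
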